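\documentclass[reqno,10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ub}{\overline{u}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Vanishing viscosity around small free bodies]{The vanishing viscosity limit around small free rigid bodies at arbitrary Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider small rigid bodies moving freely in a viscous incompressible fluid, in dimension two or three, with the no-slip boundary condition. We prove that, when the viscosity $\nu$, the size $\ep$ of the bodies and their mass tend to zero, weak solutions converge to the smooth solution of the Euler equations in the full space. No relation between $\ep$ and $\nu$ is needed, and bodies of comparable densities are allowed to collide. For one body of arbitrary mass we obtain convergence when $\ep/\nu\leq c|\log\ep|$. We also show that, in dimension three, a body with the density of the fluid stays within distance $O(\ep)$ of a fluid trajectory, uniformly in $\nu$.
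\end{abstract}

\maketitle

\section{Introduction}

This article concerns the motion of $N$ small rigid bodies in an incompressible fluid of density $1$ and viscosity $\nu\in(0,1]$ which fills the rest of $\R^d$, $d=2,3$. The $j$-th body occupies the set $S_j(t)$, the closure of a bounded Lipschitz domain. It has constant density $\rho_j>0$, mass $m_j=\rho_j|S_j|$ and center of mass $h_j(t)$, and its angular velocity is a skew-symmetric matrix $\Omega_j(t)$.

Let $F(t)=\R^d\setminus\bigcup_jS_j(t)$. The equations of motion are:
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\quad \dv u=0, & \text{in }F(t),\\[1mm]
u=\dot h_j+\Omega_j(x-h_j), & \text{on }S_j(t),\\[1mm]
m_j\ddot h_j=\int_{\partial S_j}\Sigma n,\\[1mm]
\frac{d}{dt}\int_{S_j}\rho_j\,(x-h_j)\times u=\int_{\partial S_j}(x-h_j)\times\Sigma n .
\end{array}
\right.
\end{equation}
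Here $\Sigma=2\nu Du-pI$, $Du$ is the symmetric part of $\nabla u$, and $n$ is the unit normal pointing into the fluid. The no-slip condition states that $u$ has no jump across $\partial S_j$. We set $\rho=1$ in $F(t)$ and $\rho=\rho_j$ in $S_j(t)$, and we write $M=\sum_jm_j$. The bodies have size $\ep\in(0,1]$, in the sense that
\begin{equation}\label{size}
S_j\subset\overline{B}(h_j,\ep),\qquad |S_j|\geq\kappa\ep^d,
\end{equation}
where $\kappa\in(0,1]$ is fixed.

The vanishing viscosity limit with the no-slip condition is an open problem, both for a fixed boundary and for a moving body. In each case it is equivalent to the vanishing of the dissipation in a layer of width $\nu$, see \cite{Ka,Su}. At fixed viscosity, on the other hand, a body whose size tends to zero leaves no trace on the equations of motion, see \cite{ILN06,IK} for fixed obstacles and \cite{LT,HI,FRZ} for moving ones. In \cite{BN} it is shown that a light body then follows the fluid.

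The two limits were combined by Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN09}. For a fixed obstacle they proved convergence to the Euler flow in the full space provided that
\begin{equation}\label{smallRe}
\ep\leq k\nu,\qquad k\text{ sufficiently small},
\end{equation}
that is, when the Reynolds number of the obstacle is small. See \cite{LM,HS} for porous media and inhomogeneous fluids. The case of one free body in $\R^3$ was recently treated by You \cite{Y}. He assumes \eqref{smallRe} together with $\ep^{-\alpha}\lesssim\rho_1\lesssim\ep^{-\beta}$, $1<\alpha\leq\beta<3$, and he also covers $\rho_1\sim\ep^{-3}$ for a body with zero initial linear velocity. He leaves open the range $0\leq\alpha\leq1$, which contains bodies of fixed density. We answer this question, and we show that \eqref{smallRe} can be dropped altogether as soon as the mass tends to zero.

Let $s>1+d/2$ and let $\ub\in C([0,T];H^s(\R^d))$ be a solution of the Euler equations. We measure the error by
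\[
\E(t)=\int_{\R^d}\rho|u-\ub|^2\,dx+\nu\int_0^t\|\nabla(u-\ub)\|_{L^2}^2,
\]
and we denote by $\E_0=\int\rho_0|u_0-\ub(0)|^2$ its initial value. Weak solutions of \eqref{system} are defined in Section \ref{sect2}. Our main result is the following.

\begin{theorem}\label{mainthm}
Let $u$ be a weak solution of \eqref{system} on $[0,T]$, with bodies satisfying \eqref{size}. The estimates below hold for almost every $t\in[0,T]$, with a constant $C$ depending only on $d,s,T,\kappa$ and $\|\ub\|_{L^\infty(0,T;H^s)}$.
\begin{enumerate}
\item[a)] Assume that $N=1$ or, more generally, that $|h_i-h_j|\geq4\ep$ on $[0,T]$ for $i\neq j$. Then, whatever the densities,
\[
\E(t)\leq C\,(\E_0+M+N\ep^d+\nu^2).
\]
\item[b)] Assume that $\rho_j\geq\kappa$ and $\rho_j\geq\kappa\rho_i$ for all $i,j$. Then, whatever the positions of the bodies,
\[
\E(t)\leq e^{CN^4}(\E_0+M+\nu^2).
\]
\item[c)] Assume that $N=1$, that $S_1$ is congruent to $\ep S$ for a fixed shape $S$, and that the initial linear velocity $\ell$ of the body satisfies $|\ell|\leq L$. Allow $C$ to depend also on $S$ and $L$. There exists $c>0$, depending on the same quantities as $C$, such that if $\ep\leq c\,\nu|\log\ep|$ then, whatever the mass,
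\[
\|u-\ub\|^2_{L^2(F(t))}+m_1|\dot h_1-\ell|^2\leq C\,(\E_0^*+\nu+\ep^{1/2}).
\]
Here $\E_0^*=\|u_0-\ub(0)\|^2_{L^2(F(0))}+\rho_1\int_{S_1(0)}|u_0-\ell|^2$.
\end{enumerate}
\end{theorem}

In parts a) and b) the parameters $\ep$ and $\nu$ are independent. If the initial velocity of the body is bounded, the body contributes $O(M)$ to $\E_0$. Thus part a) gives convergence in the setting of \cite{Y} for all $\alpha\leq\beta<3$. The flow near the body may have an arbitrarily large Reynolds number, and nothing is assumed about its boundary layer or its wake. In part b) collisions are allowed, and $N$ may grow like a small multiple of $|\log(\E_0+M+\nu^2)|^{1/4}$. The proof of part c) also applies to a fixed obstacle, where it relaxes \eqref{smallRe} for flows of finite energy, see Remark \ref{fixed}.

One regime is not covered: that of a body whose mass does not tend to zero, when $\ep/\nu\gg|\log\ep|$. We do not know whether convergence holds there.

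Our second result locates the bodies. It also gives a class of data for which the separation assumed in part a) can be proved.

\begin{theorem}\label{tracer}
Let $d=3$ and let $U\in C([0,T];H^5(\R^3))$ solve the Navier--Stokes equations in $\R^3$ with viscosity $\nu$, with $\|U\|_{L^\infty(0,T;H^5)}\leq\Lambda$. Let $u$ be a weak solution of \eqref{system}, with bodies satisfying \eqref{size}, and let $X_j$ be the trajectory of $U$ starting at $h_j(0)$. Set
\[
\delta=\min\Bigl\{1,\min_{i\neq j}|h_i(0)-h_j(0)|\Bigr\},\qquad
\sigma=N^{1/2}\ep+N^{5/6}\frac{\ep^2}{\ep^2+\nu}\max_j|\rho_j-1|,
\]
and assume that
\begin{equation}\label{prepared}
\int_{\R^3}\rho_0|u_0-U(0)|^2\leq K(\ep^3+\nu\ep)\,\sigma^2 .
\end{equation}
There exist $c,C>0$, depending only on $T,\kappa,\Lambda$ and $K$, such that, if $\sigma\leq c\delta$, then
\[
|h_j(t)-X_j(t)|\leq C\sigma\quad\text{and}\quad|h_i(t)-h_j(t)|>4\ep
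\]
for all $t\in[0,T]$ and $i\neq j$.
\end{theorem}

For one body with $\rho_1=1$ we have $\sigma=\ep$, for every value of $\nu$. For such bodies placed at mutual distances of order $N^{-1/3}$, Theorem \ref{tracer} rules out collisions as long as $N\leq c\,\ep^{-6/5}$.

Let us comment on the proofs. We compare $u$ with a field which is constant near each body. In \cite{ILN09,Y} the gradient of this field is of order $1/\ep$. It has to be absorbed by the viscous term, which is the origin of \eqref{smallRe}. The gradient is bounded if the constant is instead the velocity of the limit flow at the body, a choice made at fixed viscosity in \cite{FRZ,BN}. The price is a time derivative which involves the velocities of the bodies. We control these velocities by the kinetic energy alone, through the added mass when the bodies are light. For clusters of bodies, a composition of local truncations as in \cite{FRZ} has bounds exponential in $N$. We use a partition of unity in the configuration space, which has polynomial bounds. Part c) combines part a) with the logarithmic cutoff of Hopf \cite{Ho}.

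The article is organized as follows. Section \ref{sect2} contains the relative energy inequality and two preliminary lemmas. Parts a), b) and c) of Theorem \ref{mainthm} are proved in Sections \ref{sect3}, \ref{sect4} and \ref{sect5}, respectively. Theorem \ref{tracer} is proved in Section \ref{sect6}.

\section{Notation, relative energy and preliminary estimates}\label{sect2}

Integrals and norms are taken over $\R^d$ unless another set is indicated. We write $\|\cdot\|$ for the $L^2$ norm and $\|g\|_\rho^2=\int\rho|g|^2$. The letter $C$ denotes constants with the dependence specified in the theorem being proved.

A \emph{weak solution} of \eqref{system} consists of rigid motions $S_j(t)$, Lipschitz in time and with disjoint interiors, and of a divergence-free field
\[
u\in L^\infty(0,T;L^2(\R^d))\cap L^2(0,T;H^1(\R^d))
\]
equal to $\dot h_j+\Omega_j(x-h_j)$ on $S_j(t)$. For almost every $t$ we require the energy inequality
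\begin{equation}\label{energy}
\frac12\int\rho|u|^2(t)+2\nu\int_0^t\|Du\|^2\leq\frac12\int\rho_0|u_0|^2
\end{equation}
and the identity
\begin{multline}\label{weak}
\int\rho u\cdot\varphi\,(t)-\int\rho_0u_0\cdot\varphi(0)\\
=\int_0^t\!\!\int\bigl[\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)-2\nu Du:D\varphi\bigr].
\end{multline}
The test fields $\varphi$ are divergence-free and satisfy $D\varphi=0$ in a neighborhood of the space-time region occupied by the bodies. It is customary to take them smooth and compactly supported. By truncation at infinity and mollification, \eqref{weak} then extends to those with $\varphi\in L^\infty(0,T;H^1)$ and $\partial_t\varphi\in L^\infty(0,T;L^2)$. For the existence theory in this class we refer to \cite{Se,GLS,SST,Fe,FRZ}. Our estimates hold for every weak solution.

Let $(U,P)$ be a solution in the full space of
\[
A\equiv\partial_tU+U\cdot\nabla U=-\nabla P+\mu\Delta U,\qquad\dv U=0 .
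\]
We will use two reference flows, and we attach a number $\tau$ to each of them:
\begin{enumerate}
\item[(E)] $U=\ub$, $\mu=0$ and $\tau=1$;
\item[(NS)] $U$ is as in Theorem \ref{tracer}, $\mu=\nu$ and $\tau=\ep$.
\end{enumerate}
In both cases Sobolev embeddings show that $U$, $\nabla U$, $\partial_tU$ and $\nabla P$ are continuous and bounded, and that $\Delta U$ and $\nabla P$ are bounded in $L^2$. In case (NS) the gradients of $\nabla U$, $\partial_tU$, $\nabla P$ and $\Delta U$ are bounded as well. Hence, in both cases,
\begin{equation}\label{osc}
\nabla U,\ \partial_tU\text{ and }\nabla P\text{ oscillate by at most }C\tau\text{ on any ball of radius }2\ep .
\end{equation}

We call $v=U-Z$ a \emph{comparison field} if $Z$ is divergence-free, compactly supported and Lipschitz in $(t,x)$, and if $v$ is equal to a vector $\ell_j(t)$ in a neighborhood of $S_j(t)$, of width independent of $t$. Given such a field we put
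\[
w=u-v,\qquad E=\frac12\|w\|_\rho^2,\qquad V_j=\dot h_j-\ell_j,\qquad a=\partial_tv+v\cdot\nabla v .
\]
On $S_j$ we have $w=V_j+\Omega_j(x-h_j)$. Therefore $V_j$ is the average of $w$ on $S_j$, and
\begin{equation}\label{massV}
\sum_jm_j|V_j|^2\leq2E .
\end{equation}

\begin{lemma}\label{relen}
For every comparison field and almost every $t$,
\[
E(t)+\nu\int_0^t\|\nabla w\|^2\leq E(0)-\int_0^t(I_1+I_2+I_3+I_4),
\]
where
\begin{align*}
I_1&=\int_Fw\cdot(Dv)\,w, &
I_3&=\sum_j\Bigl(m_j\dot\ell_j\cdot V_j-\int_{S_j}A\cdot w\Bigr),\\
I_2&=\int_F(a-A)\cdot w, &
I_4&=-\nu\int\nabla Z:\nabla w-(\nu-\mu)\int\Delta U\cdot w .
\end{align*}
\end{lemma}

\begin{proof}
We have $\int\rho|v|^2=\int|v|^2+\sum_j(m_j-|S_j|)|\ell_j|^2$. Since $\nabla v=0$ on the bodies and $\dv u=0$, we also have $\int\rho\,v\cdot(u\cdot\nabla v)=0$. It follows that
\[
\frac12\frac{d}{dt}\int\rho|v|^2=\int\rho\,v\cdot(\partial_tv+u\cdot\nabla v).
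\]
We integrate this in time, add \eqref{energy} and subtract \eqref{weak} with $\varphi=v$. We find
\[
E(t)+2\nu\int_0^t\|Dw\|^2\leq E(0)-\int_0^t\!\!\int\bigl[\rho\,w\cdot(a+w\cdot\nabla v)+2\nu Dv:Dw\bigr].
\]
The term quadratic in $w$ is $I_1$. For divergence-free fields in $H^1(\R^d)$ we have $2\int Df:Dg=\int\nabla f:\nabla g$, so that $2\|Dw\|^2=\|\nabla w\|^2$ and
\[
2\nu\int Dv:Dw=-\nu\int\Delta U\cdot w-\nu\int\nabla Z:\nabla w .
\]
Finally, $a=\dot\ell_j$ on $S_j$ and $\int A\cdot w=\mu\int\Delta U\cdot w$. Thus
\[
\int\rho\,a\cdot w=I_2+I_3+\mu\int\Delta U\cdot w,
\]
which completes the proof.
\end{proof}

Comparison fields will be obtained by truncating a potential which vanishes at a chosen point, as is done for fixed obstacles in \cite{ILN09,BILN}. For $f\in C^1(\R^d;\R^d)$, $x_0\in\R^d$ and $y=x-x_0$, define the skew-symmetric matrix
\[
\Psi[f,x_0]_{ik}(x)=\int_0^1\lambda^{d-2}\bigl[f_i(x_0+\lambda y)\,y_k-f_k(x_0+\lambda y)\,y_i\bigr]\,d\lambda .
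\]

\begin{lemma}\label{trunc}
Let $\dv f=0$, $\chi\in C_c^\infty(\R^d)$ and $\Psi=\Psi[f,x_0]$. Then $\chi f+\Psi\nabla\chi$ is divergence-free. On a convex set $Q\ni x_0$ of diameter $r$ we have
\[
|\Psi|\leq Cr\|f\|_{L^\infty(Q)},\qquad|\nabla\Psi|\leq C\|f\|_{L^\infty(Q)}+Cr\|\nabla f\|_{L^\infty(Q)} .
\]
\end{lemma}

\begin{proof}
The bounds are immediate. Since $\dv f=0$,
\[
\sum_k\partial_k\Psi_{ik}=\int_0^1\frac{d}{d\lambda}\bigl[\lambda^{d-1}f_i(x_0+\lambda y)\bigr]\,d\lambda=f_i(x).
\]
So the $i$-th component of $\chi f+\Psi\nabla\chi$ is $\sum_k\partial_k(\chi\Psi_{ik})$, and the divergence vanishes by skew-symmetry.
\end{proof}

Inequality \eqref{massV} is of no use for a very light body. Such a body still cannot move without displacing fluid. The next lemma is a form of this added mass effect. We write $B_j=B(h_j,2\ep)$.

\begin{lemma}\label{added}
Assume that the balls $B_j$ are disjoint. For every $g\in C^1(\overline B_j)$,
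\begin{equation}\label{addg}
\Bigl|\int_{S_j}\nabla g\cdot w\Bigr|\leq C\ep^{d/2}\|\nabla g\|_{L^\infty(B_j)}\|w\|_{L^2(B_j\cap F)} .
\end{equation}
In addition,
\begin{equation}\label{addV}
\sum_j(m_j+\ep^d)|V_j|^2\leq CE,\qquad\|w\|\leq CE^{1/2}+C\ep\|\nabla w\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(B_j;[0,1])$ be equal to $1$ on $\overline B(h_j,\ep)$, with $|\nabla\chi|\leq C/\ep$. As $\dv w=0$, and as $B_j$ meets no other body,
\[
\int_{S_j}\nabla g\cdot w=-\int_{B_j\cap F}\nabla\bigl(\chi\,(g-g(h_j))\bigr)\cdot w .
\]
This gives \eqref{addg}. For linear $g$ we obtain $|S_j||V_j|\leq C\ep^{d/2}\|w\|_{L^2(B_j\cap F)}$. Together with \eqref{size} and \eqref{massV}, this yields the first bound in \eqref{addV}. Since $w$ is affine on $S_j$,
\[
\|w\|_{L^2(S_j)}\leq|S_j|^{1/2}|V_j|+\ep\|\nabla w\|_{L^2(S_j)},
\]
and the second bound follows.
\end{proof}

\section{Estimates for separated bodies}\label{sect3}

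Throughout this section we assume that $|h_i-h_j|\geq4\ep$ for $i\neq j$ on an interval $[0,T']$, $T'\leq T$. We treat the cases (E) and (NS) together.

Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,3/2)$ and let $\chi_\ep=\chi(\cdot/\ep)$. We introduce the linear operator
\[
\mathcal Zf=\chi_\ep f+\Psi[f,0]\nabla\chi_\ep .
\]
By Lemma \ref{trunc},
\begin{equation}\label{Zop}
\|\mathcal Zf\|_{L^\infty}\leq C\|f\|_{L^\infty(B(0,2\ep))},\qquad
\|\nabla\mathcal Zf\|_{L^\infty}\leq C\|\nabla f\|_{L^\infty}\ \text{ if }f(0)=0 .
\end{equation}
We set
\[
f_j(t,y)=U(t,h_j+y)-U(t,h_j),\qquad Z(t,x)=\sum_j(\mathcal Zf_j)(t,x-h_j).
\]
Then $v=U-Z$ is a comparison field, with $\ell_j=U(t,h_j)$. The field $Z$ is supported in the union of the disjoint balls $B_j$, where $|Z|\leq C\ep$ and $|\nabla Z|\leq C$. In particular
\begin{equation}\label{Zsize}
\|Z\|_\rho^2\leq C\ep^2(M+N\ep^d),\qquad\|\nabla Z\|^2\leq CN\ep^d .
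\end{equation}

\begin{proposition}\label{sep}
For almost every $t\in[0,T']$,
\begin{multline*}
E(t)+\frac\nu2\int_0^t\|\nabla w\|^2\leq E(0)\\
+C\int_0^t\Bigl[E+\sum_j\bigl|m_j-|S_j|\bigr|\,|V_j|+N\ep^d(\tau^2+\nu)+(\nu-\mu)^2\Bigr].
\end{multline*}
\end{proposition}

\begin{proof}
We estimate the four terms in Lemma \ref{relen}. Since $\nabla v$ is bounded, $|I_1|\leq CE$.

We turn to $I_2$. The derivative $\partial_tf_j(t,y)$ is the increment of
\[
\partial_tU+\ell_j\cdot\nabla U+V_j\cdot\nabla U
\]
between $h_j$ and $h_j+y$. By \eqref{osc}, it is bounded by $C(\tau+|V_j|)$ for $|y|\leq2\ep$. On $B_j$ we have
\begin{align*}
a-A&=-\partial_tZ-v\cdot\nabla Z-Z\cdot\nabla U\\
&=-(\mathcal Z\partial_tf_j)(x-h_j)-(v-\dot h_j)\cdot\nabla Z-Z\cdot\nabla U,
\end{align*}
and $|v-\dot h_j|\leq C\ep+|V_j|$. We deduce from \eqref{Zop} that $|a-A|\leq C(\tau+|V_j|)$ on $B_j$. Outside these balls $a=A$. Using \eqref{addV} we obtain
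\[
|I_2|\leq C\sum_j(\tau+|V_j|)\,\ep^{d/2}\|w\|_{L^2(B_j\cap F)}\leq CE+CN\ep^d\tau^2 .
\]

Next, $\dot\ell_j=A(h_j)+V_j\cdot\nabla U(h_j)$. The $j$-th term of $I_3$ is therefore
\[
(m_j-|S_j|)\,A(h_j)\cdot V_j+m_j\bigl(V_j\cdot\nabla U(h_j)\bigr)\cdot V_j-\int_{S_j}(A-A(h_j))\cdot w .
\]
The first of these three terms appears in the statement, since $A$ is bounded. The second one contributes at most $CE$ to the sum, by \eqref{massV}. In the third we substitute $A=-\nabla P+\mu\Delta U$. For the pressure we apply \eqref{addg} with $g=P-\nabla P(h_j)\cdot x$, whose gradient is $O(\tau)$ on $B_j$. The contribution is at most $CE+CN\ep^d\tau^2$. The remaining part is present only in case (NS). By \eqref{addV}, its sum over $j$ is at most
\[
C\nu\ep\,(N\ep^d)^{1/2}\|w\|\leq CE+\frac\nu8\|\nabla w\|^2+CN\ep^{d+2}.
\]

Finally, \eqref{Zsize} gives
\[
\nu\|\nabla Z\|\,\|\nabla w\|\leq\frac\nu8\|\nabla w\|^2+C\nu N\ep^d .
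\]
The second term of $I_4$ is present only in case (E). By \eqref{addV}, it is at most
\[
C\nu\|w\|\leq CE+\frac\nu8\|\nabla w\|^2+C\nu^2+C\nu\ep^2 .
\]
Here $\nu\ep^2\leq\nu^2+\ep^4\leq\nu^2+N\ep^d$. Adding up these bounds proves the proposition.
\end{proof}

We now take $T'=T$ in case (E). By \eqref{addV},
\[
\sum_j\bigl|m_j-|S_j|\bigr|\,|V_j|\leq C\sum_j(m_j+\ep^d)(1+|V_j|^2)\leq C(M+N\ep^d+E).
\]
Proposition \ref{sep} and the Gronwall lemma yield
\[
E(t)+\nu\int_0^t\|\nabla w\|^2\leq C\,(E(0)+M+N\ep^d+\nu^2).
\]
Since $u-\ub=w-Z$, part a) of Theorem \ref{mainthm} follows from \eqref{Zsize}.

\section{Temporal estimates in the presence of collisions}\label{sect4}

In this section we prove part b). We are in case (E). Let
\[
m_*=\ep^d\max\{1,\rho_1,\dots,\rho_N\}.
\]
The hypothesis on the densities and \eqref{size} imply that
\begin{equation}\label{mstar}
\rho\geq\kappa,\qquad\kappa^2m_*\leq m_j\leq Cm_*,\qquad m_*\sum_j|V_j|^2\leq CE .
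\end{equation}

Bodies which are close to each other have to be treated as one cluster, and the clusters change with time. We first construct a field for each approximate position of the bodies, and then we interpolate.

Let $\kk=(k_1,\dots,k_N)\in(\mathbb Z^d)^N$. Start from the $N$ closed cubes $\ep k_j+[-4\ep,4\ep]^d$. Whenever two boxes of the collection intersect, replace them with the smallest box with sides parallel to the axes which contains both. Side lengths are subadditive under this operation. We end up with a family $\mathcal Q_\kk$ of disjoint boxes, with sides at most $8N\ep$ and total volume at most $(8N\ep)^d$.

For $Q\in\mathcal Q_\kk$, let $x_Q$ be the center of $Q$. Choose $\chi_Q\in C^\infty_c(\R^d;[0,1])$ supported in $Q$, equal to $1$ at the points of $Q$ at distance at least $\ep$ from $\partial Q$, and such that $\ep|\nabla\chi_Q|+\ep^2|\nabla^2\chi_Q|\leq C$. We define
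\[
f_Q=\ub-\ub(t,x_Q),\qquad Z_\kk=\sum_{Q\in\mathcal Q_\kk}\bigl(\chi_Qf_Q+\Psi[f_Q,x_Q]\nabla\chi_Q\bigr).
\]
On $Q$ we have $|f_Q|\leq CN\ep$ and $|\nabla f_Q|+|\partial_tf_Q|\leq C$. The boxes do not depend on $t$, so Lemma \ref{trunc} shows that
\begin{equation}\label{Zk}
\ep^{-1}|Z_\kk|+|\nabla Z_\kk|+|\partial_tZ_\kk|\leq CN^2 .
\end{equation}
The integral of $\rho$ over the support of $Z_\kk$ is at most $(8N\ep)^d+M\leq CN^3m_*$. Hence
\begin{equation}\label{Zkrho}
\ep^{-1}\|Z_\kk\|_\rho+\|\nabla Z_\kk\|_\rho+\|\partial_tZ_\kk\|_\rho\leq CN^{7/2}m_*^{1/2}.
\end{equation}

Now let $\eta\geq0$ be a smooth function supported in $[-1,1]^d$ such that $\sum_{k\in\mathbb Z^d}\eta(\cdot-k)=1$. We set
\[
\pi_\kk(t)=\prod_{j=1}^N\eta\Bigl(\frac{h_j(t)}\ep-k_j\Bigr),\qquad Z=\sum_\kk\pi_\kk Z_\kk,\qquad v=\ub-Z .
\]
The weights $\pi_\kk$ are nonnegative, their sum is $1$, and only finitely many of them occur on $[0,T]$.

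\begin{lemma}\label{coll}
The field $v$ is a comparison field. It satisfies $\|\nabla v\|_{L^\infty}\leq CN^2$ and
\[
\|a-A\|_\rho\leq CN^{11/2}m_*^{1/2}+CN^4E^{1/2}.
\]
\end{lemma}

\begin{proof}
If $\pi_\kk(t)>0$, then $B_j\subset\ep k_j+[-3\ep,3\ep]^d$ for every $j$. So $\chi_Q=1$ on $B_j$ for the box $Q$ which contains this cube, and $\ub-Z_\kk=\ub(t,x_Q)$ on $B_j$. It follows that $v=\sum_\kk\pi_\kk(\ub-Z_\kk)$ is constant on $B_j$, and that $|\ell_j|\leq\|\ub\|_{L^\infty}$. From \eqref{Zk} we get $|v|+|\nabla v|\leq CN^2$.

We write
\[
a-A=-\sum_\kk\pi_\kk\bigl(\partial_tZ_\kk+v\cdot\nabla Z_\kk+Z_\kk\cdot\nabla\ub\bigr)-\sum_\kk\dot\pi_\kk Z_\kk .
\]
By \eqref{Zkrho}, the first sum has norm at most $CN^{11/2}m_*^{1/2}$. When we differentiate the $j$-th factor of $\pi_\kk$ and sum over $\kk$, the other factors add up to $1$. Therefore, using \eqref{mstar},
\[
\sum_\kk|\dot\pi_\kk|\leq\frac C\ep\sum_j|\dot h_j|\leq\frac C\ep\Bigl(N+\sum_j|V_j|\Bigr)\leq\frac C\ep\Bigl(N+\Bigl(\frac{NE}{m_*}\Bigr)^{1/2}\Bigr).
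\]
Multiplying by the bound \eqref{Zkrho} for $\|Z_\kk\|_\rho$ completes the proof.
\end{proof}

We apply Lemma \ref{relen} to this field. We have $|I_1|\leq CN^2E$. Next,
\[
I_2+I_3=\int\rho\,(a-A)\cdot w+\int(\rho-1)A\cdot w .
\]
As $|\rho_j-1|\leq C\rho_j$, the last integral is bounded by $C(ME)^{1/2}$. Lemma \ref{coll} then gives
\[
|I_2+I_3|\leq CN^4E+CN^{11}m_* .
\]
Since $\rho\geq\kappa$, relation \eqref{Zkrho} also gives
\[
|I_4|\leq\frac\nu2\|\nabla w\|^2+CN^7m_*+C\nu^2+CE .
\]
By the Gronwall lemma, and since $m_*\leq CM$,
\[
E(t)+\nu\int_0^t\|\nabla w\|^2\leq e^{CN^4}(E(0)+M+\nu^2).
\]
We return from $w$ to $u-\ub$ by means of \eqref{Zkrho}. This proves part b).

\section{One body of arbitrary mass}\label{sect5}

We now prove part c), and we drop the index $j$. Suppose first that $m\leq\ep^{1/2}$. We have $\E_0\leq2\E_0^*+Cm$ and $m|\dot h-\ell|^2\leq2\E(t)+Cm$, so the result follows from part a). From now on we assume that $m\geq\ep^{1/2}$.

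Normalize the shape $S$ so that its centroid is the origin. Then $S\subset\overline B(0,1)$ and $S_1(t)=h(t)+\ep O(t)S$, with $O(t)$ orthogonal. Let $\delta_S$ be a regularized distance to $S$, see \cite[Chapter VI, Theorem 2]{St}. This function is smooth outside $S$, it is comparable to $\dist(\cdot,S)$, and it satisfies $|\nabla\delta_S|\leq C$ and $|\nabla^2\delta_S|\leq C/\delta_S$.

Let $\psi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\gamma>0$, consider Hopf's cutoff
\[
\zeta=\psi\bigl(\gamma\log(1/\delta_S)\bigr)\ \text{ outside }S,\qquad\zeta=1\ \text{ on }S .
\]
It equals $1$ near $S$, and it vanishes where $\delta_S\geq e^{-1/\gamma}$. In particular it is supported in $B(0,2)$. With $G=e^{4/\gamma}$ we have
\begin{equation}\label{hopf}
\zeta+|\nabla\zeta|\leq\frac{C\gamma}{\dist(\cdot,S)}\ \text{ outside }S,\qquad|\nabla\zeta|+|\nabla^2\zeta|\leq CG .
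\end{equation}
The constants here and below are independent of $\gamma$.

We define
\[
\zeta_\ep(t,x)=\zeta\bigl(O(t)^{T}(x-h(t))/\ep\bigr),\qquad f=\ub-\ell,\qquad Z=\zeta_\ep f+\Psi[f,h]\nabla\zeta_\ep .
\]
Then $v=\ub-Z$ is a comparison field, equal to the constant $\ell$ near the body. Put $R=|V|+\ep|\Omega|$ and $B=B(h,2\ep)$. The shape being fixed, we have $mR^2\leq CE$, hence
\begin{equation}\label{RE}
\ep^{1/2}R^2\leq CE,\qquad\|w\|\leq CE^{1/2}.
\end{equation}
On $B$ the potential $\Psi=\Psi[f,h]$ satisfies $|\Psi|\leq C\ep$, $|\nabla\Psi|\leq C$ and $|\partial_t\Psi|\leq C(1+R)$. We infer from \eqref{hopf} that $Z$ is supported in $B$, that
\begin{equation}\label{Zhopf}
|Z|+\ep|\nabla Z|\leq CG,\qquad\ep|\partial_tZ|\leq CG(1+R),
\end{equation}
and that
\begin{equation}\label{Zhardy}
|Z|\leq\frac{C\gamma\ep}{\dist(x,S_1(t))}\quad\text{in }F(t).
\end{equation}
Since $V$ is the average of $w$ on the body, the Poincar\'e inequality on $B$ shows that
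\begin{equation}\label{Jdef}
J\equiv\ep^{d/2-1}\|w\|_{L^2(B)}+\ep^{d-1}R\leq C\ep^{d/2}\|\nabla w\|+C\ep^{d-1}R .
\end{equation}

We estimate the terms in Lemma \ref{relen}, beginning with $I_1$. Write $w=w'+w''$, where $w''=V+\Omega(x-h)$. The field $w'$ is divergence-free and vanishes on the body. As $\nabla w=\Omega$ on the body, we have $\|\nabla w'\|_{L^2(B)}\leq C\|\nabla w\|$. We will use the Hardy inequality near a Lipschitz boundary, in its scale invariant form
\[
\bigl\|w'/\dist(\cdot,S_1(t))\bigr\|_{L^2(B\cap F)}\leq C\|\nabla w'\|_{L^2(B)} .
\]
Integrating by parts and using \eqref{Zhardy} we find
\[
\Bigl|\int_F(w'\cdot\nabla Z)\cdot w'\Bigr|=\Bigl|\int_F(w'\cdot\nabla w')\cdot Z\Bigr|\leq C_1\gamma\ep\|\nabla w\|^2 .
\]
We have $|w''|\leq CR$ on $B$. By \eqref{Zhopf}, the terms of $\int_F(w\cdot\nabla Z)\cdot w$ which contain $w''$ are bounded by $CGRJ$. Therefore
\[
|I_1|\leq CE+C_1\gamma\ep\|\nabla w\|^2+CGRJ .
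\]
Next, \eqref{Zhopf} gives $|a-A|\leq CG^2(1+R)/\ep$ on $B$. Also $\dot\ell=0$. Thus
\[
|I_2|\leq CG^2(1+R)J,\qquad|I_3|\leq C\ep^dR\leq CJ .
\]
Finally, by \eqref{RE} and \eqref{Zhopf},
\[
|I_4|\leq\frac\nu8\|\nabla w\|^2+C\nu G^2\ep^{d-2}+C\nu^2+CE .
\]

We now choose $\gamma=\gamma_0\min\{1,\nu/\ep\}$, where $\gamma_0$ is a small constant such that $C_1\gamma_0\leq1/8$, and we take $c=\gamma_0/40$. Then $C_1\gamma\ep\leq\nu/8$. The hypothesis $\ep/\nu\leq c|\log\ep|$ implies that
\[
\ep/\nu\leq G\leq C\ep^{-1/10}.
\]
Using \eqref{Jdef} and \eqref{RE} we deduce that
\begin{align*}
CG^2(1+R)J&\leq\frac\nu8\|\nabla w\|^2+CG^4\Bigl(\frac{\ep^d}\nu+\ep^{d-1}\Bigr)(1+R^2)\\
&\leq\frac\nu8\|\nabla w\|^2+C\ep^{1/2}+CE .
\end{align*}
If $\nu\geq\ep$ then $G\leq C$, while if $\nu\leq\ep$ then $\nu G^2\leq C\ep^{1/2}$. In either case $\nu G^2\ep^{d-2}\leq C(\nu+\ep^{1/2})$. We conclude that
\[
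E(t)\leq E(0)+C\int_0^t(E+\nu+\ep^{1/2}).
\]
By \eqref{Zhopf} we have $\|Z\|^2\leq CG^2\ep^d\leq C\ep^{1/2}$. Hence $E(0)\leq C(\E_0^*+\ep^{1/2})$, and the left-hand side in part c) is at most $C(E+\ep^{1/2})$. An application of the Gronwall lemma completes the proof of Theorem \ref{mainthm}.

\begin{remark}\label{fixed}
For a Leray solution outside a fixed obstacle $\ep S$, extended by zero, the same argument applies with $\ell=0$ and $R=0$. Indeed, $v$ vanishes near the obstacle and is an admissible test field, and Lemma \ref{relen} holds with $I_3=0$. We obtain the estimate of part c) for $\|u-\ub\|^2_{L^2(F)}$ under the condition $\ep\leq c\,\nu|\log\ep|$.
\end{remark}

\section{Trajectories of the bodies}\label{sect6}

It remains to prove Theorem \ref{tracer}, so we are in case (NS) with $d=3$. Let
\[
b=\ep^3+\nu\ep,\qquad\theta=\frac{\ep^2}{\ep^2+\nu}\max_j|\rho_j-1| .
\]
Then $\sigma=N^{1/2}\ep+N^{5/6}\theta$ and $\bigl|m_j-|S_j|\bigr|\leq C\theta b$. We take $c<1/4$, so that $\theta\leq1$ and $\delta>4\ep$. Let $T'\in(0,T]$ be the largest time such that $|h_i-h_j|\geq4\ep$ on $[0,T']$ for all $i\neq j$. On this interval we use the comparison field of Section \ref{sect3}.

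Since $M\leq CNb$, relation \eqref{Zsize} gives $\|Z\|_\rho^2\leq Cb\sigma^2$. Together with \eqref{prepared}, this shows that $E(0)\leq Cb\sigma^2$.

We have two bounds for the relative velocities. The first is \eqref{addV}. The second follows from the Jensen and Sobolev inequalities, because $V_j$ is the average of $w$ on $S_j$:
\begin{equation}\label{sobV}
\Bigl(\sum_j|V_j|^6\Bigr)^{1/6}\leq C\ep^{-1/2}\|w\|_{L^6}\leq C\ep^{-1/2}\|\nabla w\| .
\end{equation}
We apply \eqref{addV} to the part $\ep^3$ of $b$, and \eqref{sobV} to the part $\nu\ep$. By the H\"older inequality,
\begin{align*}
C\theta b\sum_j|V_j|&\leq C\theta\,(N\ep^3E)^{1/2}+C\theta\nu\ep^{1/2}N^{5/6}\|\nabla w\|\\
&\leq CE+\frac\nu4\|\nabla w\|^2+CbN^{5/3}\theta^2 .
\end{align*}
Moreover, $N\ep^3(\tau^2+\nu)=bN\ep^2$. Proposition \ref{sep} and the Gronwall lemma now give
\[
E(t)+\nu\int_0^t\|\nabla w\|^2\leq Cb\sigma^2\quad\text{for almost every }t\in[0,T'].
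\]
Using \eqref{addV} and \eqref{sobV} once more, we have $b|V_j|^2\leq CE+C\nu\|\nabla w\|^2$. Hence, for every $j$,
\[
\int_0^{T'}|V_j|^2\,dt\leq C\sigma^2 .
\]

Recall that $\dot h_j=U(t,h_j)+V_j$ and that $U$ is Lipschitz. It follows that $|h_j-X_j|\leq C\sigma$ on $[0,T']$. The flow of $U$ is bi-Lipschitz, so $|X_i-X_j|\geq e^{-CT}\delta$. Since $\ep\leq\sigma\leq c\delta$, for $c$ small enough we obtain
\[
|h_i-h_j|\geq e^{-CT}\delta-2C\sigma>4\ep\quad\text{on }[0,T'].
\]
By continuity, $T'=T$. Theorem \ref{tracer} is proved.

\begin{remark}
Data satisfying \eqref{prepared} exist whenever $\sigma\leq c\delta$. One may take for $u_0$ the comparison field $v(0)$ of Section \ref{sect3}, and then $K$ depends only on $\Lambda$.

Suppose also that the Euler solution $\ub$ belongs to $C([0,T];H^5(\R^3))$. By \cite{Ma}, for small $\nu$ the Navier--Stokes solution $U$ with $U(0)=\ub(0)$ exists on $[0,T]$, is bounded in $H^5$ uniformly in $\nu$, and satisfies $\|U-\ub\|_{H^3}\leq C\nu$. Under the hypotheses of Theorem \ref{tracer}, part a) of Theorem \ref{mainthm} therefore applies, and every body stays within distance $C(\sigma+\nu)$ of a trajectory of the Euler flow.
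\end{remark}

\end{document}
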